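# A short proof of the Olander–Olsson theorem on gerbes for trigonalizable group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olander and Olsson proved that a torsion gerbe banded by a locally trigonalizable group scheme, over a scheme with an ample line bundle, has a faithful vector bundle. If the group scheme is finite locally free, the gerbe also has the resolution property. We deduce both statements from Gabber's theorem on the Brauer group by flat base change and descent. The other two substantial inputs of the original proof, Schäppi's theorem and the existence of finite flat covers of stacks by schemes, are not needed.

## 1. Introduction

A vector bundle on an algebraic stack is *faithful* if the stabilizer group scheme of every geometric point acts faithfully on the fibre. A *quotient stack* is a stack $[Z/\mathrm{GL}_N]$ with $Z$ an algebraic space. A stack has the *resolution property* if every quasi-coherent sheaf of finite type on it is a quotient of a vector bundle. Subscripts denote base change. Schemes with an ample line bundle are quasi-compact and separated; we do not assume that they are Noetherian.

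**Theorem 1** (Olander–Olsson [OO, Theorems 1.5 and 3.9]). *Let $S$ be a scheme with an ample line bundle, $G\to S$ a flat, finitely presented group scheme, and $\mathcal X\to S$ a gerbe banded by $G$. Suppose that there are a finite locally free surjection $S'\to S$ and a faithful $G_{S'}$-equivariant vector bundle $E$ on $S'$ with a $G_{S'}$-stable filtration*
$$E=E^0\supset E^1\supset\dots\supset E^n=0$$
*such that:*

1. *each $E^i/E^{i+1}$ is a line bundle, with character $\psi_i\colon G_{S'}\to\mathbf G_m$;*
2. *each pushforward gerbe $\psi_{i*}\mathcal X_{S'}$ has torsion class in $H^2_{\text{ét}}(S',\mathbf G_m)$.*

*Then $\mathcal X$ has a faithful vector bundle and is a quotient stack. If $G\to S$ is finite locally free, then $\mathcal X$ has the resolution property.*

For relatively affine $G$, these hypotheses are what [OO] means by "$G$ is locally trigonalizable and $\mathcal X$ is torsion".

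### Previous results

The case $G=\mathbf G_m$ is equivalent to the following theorem, so every proof of Theorem 1 must either use it or reprove it. We use it, as [OO] does.

**Gabber's theorem** ([dJ, Theorem 1.1]; see also [CTS, §4.2]). *Over a scheme with an ample line bundle, every $\mathbf G_m$-gerbe with torsion class carries a vector bundle of constant positive rank on which $\mathbf G_m$ acts by the standard character.*

Bragg, Hall and Mathur [BHM] treated unipotent groups. Their method descends flags of vector bundles along a flat affine cover $g\colon U\to S$. It rests on Schäppi's theorem that $g_*\mathcal O_U$ is a filtered colimit of vector bundles [Sch, Theorem 1.3.1].

Olander and Olsson combined this method with Gabber's theorem to construct a faithful bundle. They then obtained the resolution property from the finite flat cover theorem of Kresch–Vistoli [KV] and Deshmukh–Hogadi–Mathur [DHM]. To my knowledge, theirs is the only proof of the full theorem in the literature. They report unpublished variants due to Česnavičius, Hall and Mathur. The recent preprint [Az] treats all finite locally free commutative groups, whereas Theorem 1 allows groups that are neither finite nor commutative.

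### What is new

The contribution of this note is the proof. We keep the plan of [BHM] and [OO], which is to build a bundle by successive extensions, with the graded pieces supplied by Gabber's theorem. We make three simplifications.

- **No Schäppi theorem and no limit argument.** The $\mathbf G_m$-torsor of an ample line bundle is quasi-affine. Ordinary flat base change over its ring of functions therefore writes every local extension class as a linear combination of global ones.
- **No splittings.** The induction in [OO] runs over the sub-bundles in the flag and has to carry split surjections. Ours runs over the quotients, and an extension can be pulled back along any surjection. The splittings can in fact fail to exist (§5.1).
- **No finite flat cover theorem.** For finite $G$, the resolution property follows from the classical argument with matrix coefficients (compare [Wa, §3.5]). The Totaro–Gross theorem is not needed either.

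Sections 2–4 contain the whole proof. They use no result of [OO] or [BHM].

## 2. Iterated extensions

Let $L$ be an ample line bundle on $S$; we also write $L$ for its pullbacks. Put
$$T=\underline{\operatorname{Spec}}_S\bigoplus_{d\in\mathbf Z}L^{d},\qquad A=\Gamma(T,\mathcal O_T).$$
Then $T\to S$ is a $\mathbf G_m$-torsor, and $L_T$ is canonically trivial. Sections of powers of $L$ are functions on $T$. By ampleness, $T$ is covered by finitely many affine non-vanishing loci of such functions. Hence $T\to\operatorname{Spec}A$ is an open immersion [EGA II, 5.1.2].

**Lemma 2.** *Let $\mathcal X$ be a quasi-compact, quasi-separated algebraic stack over $S$, and let $U=\operatorname{Spec}B\to T$ be flat. Call a vector bundle on $\mathcal X_U$ global if it is the pullback of a vector bundle on $\mathcal X$. If a vector bundle $H$ on $\mathcal X_U$ has a finite filtration with global graded pieces, then $H$ is a quotient of a global bundle.*

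*Proof.* Since $T$ is open in $\operatorname{Spec}A$, the ring $B$ is flat over $A$ and $\mathcal X_U=\mathcal X_T\otimes_AB$. For vector bundles $W$ and $F$ on $\mathcal X$, flat base change gives
$$\operatorname{Ext}^1_{\mathcal X_U}(W_U,F_U)
=B\otimes_A\operatorname{Ext}^1_{\mathcal X_T}(W_T,F_T)
=B\otimes_A\bigoplus_{d\in\mathbf Z}\operatorname{Ext}^1_{\mathcal X}(W,F\otimes L^d).\tag{1}$$

To check (1) directly, choose a smooth cover $Y\to\mathcal X$ with $Y$ affine. Then $Y_T$ and $Y_U$ are also affine. Extensions of vector bundles split on affine schemes, so by descent each $\operatorname{Ext}^1$ in (1) is the first Čech cohomology group of a Hom sheaf for the corresponding cover. The terms of these Čech complexes are modules of sections over quasi-compact, quasi-separated algebraic spaces, so they commute with direct sums and flat base change.

We now induct on the length of the filtration, the case $H=0$ being trivial. Let $F_U\subset H$ be the smallest step of the filtration. By induction there is a surjection $W_U\to H/F_U$ from a global bundle. Pulling $H$ back along it gives an extension
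$$0\to F_U\to H'\to W_U\to0$$
and a surjection $H'\to H$. By (1), the class of this extension is a finite sum
$$\sum_{j=0}^m b_j\,(e_j)_U,\qquad b_j\in B,\quad e_j\in\operatorname{Ext}^1_{\mathcal X}(W,F\otimes L^{d_j}).$$
By including a term with $e_0=0$, we may assume that $b_0=1$. The tuple $(e_0,\dots,e_m)$ is the class of an extension of vector bundles on $\mathcal X$,
$$0\to\bigoplus_{j=0}^mF\otimes L^{d_j}\to V\to W\to0 .$$
By construction, $H'$ is the pushout of $V_U$ along
$$(b_0,\dots,b_m)\colon F_U^{\oplus(m+1)}\to F_U .$$
This map is surjective because $b_0=1$. Hence $V_U\to H'\to H$ is surjective. ∎

## 3. The faithful bundle

Let $\mathcal X$ be as in Theorem 1. It is quasi-compact and quasi-separated, because $S$ is and $G$ is finitely presented. We use the following observation twice.

> $(*)$ Let $S_1\to S$ be a surjection of schemes and $V$ a vector bundle on $\mathcal X$. If $V_{S_1}$ surjects onto a faithful vector bundle, then $V$ is faithful.

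Indeed, $\mathcal X_{S_1}\to\mathcal X$ is surjective and preserves stabilizers, and a representation with a faithful quotient is faithful.

**Reduction to $S'=S$.** The map $q\colon\mathcal X_{S'}\to\mathcal X$ is finite locally free. If $V'$ is a faithful bundle on $\mathcal X_{S'}$, then $q_*V'$ is a vector bundle and $q^*q_*V'\to V'$ is surjective. So $q_*V'$ is faithful by $(*)$. Since $L_{S'}$ is ample, we may assume that $S'=S$.

**Construction.** Apply Gabber's theorem to $\psi_{i*}\mathcal X$ and pull back along $\mathcal X\to\psi_{i*}\mathcal X$. This gives a vector bundle $F_i$ on $\mathcal X$, of constant positive rank, on which the stabilizers act through the scalar $\psi_i$. Replacing each $F_i$ by a sum of copies of itself, we may assume that they all have the same rank $r>0$.

Choose an fppf cover $U\to T$, with $U$ affine, and an equivalence $\mathcal X_U\simeq BG_U$ compatible with the banding. Then $(F_i)_U$ and $(E^i/E^{i+1})_U$ are both representations on which $G_U$ acts through the scalar $\psi_i$. After a finite Zariski refinement of $U$, their underlying modules are free, so
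$$(F_i)_U\simeq(E^i/E^{i+1})_U^{\oplus r}.$$
Thus the faithful bundle $E_U^{\oplus r}$ on $\mathcal X_U$ has a filtration with global graded pieces. Lemma 2 gives a vector bundle $V$ on $\mathcal X$ and a surjection $V_U\to E_U^{\oplus r}$. By $(*)$, $V$ is faithful.

**The quotient presentation.** Return to the original base $S$, and let $V$ be a faithful bundle on $\mathcal X$. Adding trivial summands on finitely many open and closed substacks, we may assume that $V$ has constant rank $N$. Its frame bundle $Z$ has trivial stabilizers, so it is an algebraic space, and $\mathcal X=[Z/\mathrm{GL}_N]$. This last step is standard [EHKV, Lemma 2.12].

## 4. The resolution property

Suppose that $G$ is finite locally free. Let $V$ be a faithful bundle on $\mathcal X$, let $p\colon\mathcal X\to S$ be the projection, and let $M$ be a quasi-coherent sheaf of finite type on $\mathcal X$. We claim that the evaluation map
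$$\bigoplus_{k\ge0}V^{\otimes k}\otimes p^*p_*\mathcal Hom(V^{\otimes k},M)\longrightarrow M\tag{2}$$
is surjective.

The claim suffices. Every quasi-coherent sheaf on $S$ is a quotient of a direct sum of powers of $L$. So (2) makes $M$ a quotient of a direct sum of bundles $V^{\otimes k}\otimes L^d$. Since $M$ is of finite type and $\mathcal X$ is quasi-compact, a finite subsum already surjects onto $M$.

The formation of (2) commutes with flat base change on $S$. We may therefore assume that $S$ is affine and $\mathcal X=BG$. We must show that the representation $M$ is a quotient of a sum of tensor powers of $V$. Let $R=\mathcal O(G)$, with $G$ acting by right translation.

*First, $R$ is such a quotient.* On each geometric fibre, $G\to\underline{\operatorname{End}}(V)$ is a finite monomorphism, hence a closed immersion. As $R$ is a finite module, Nakayama's lemma shows that the matrix coefficients of $V$ generate $R$ as an algebra. For $\lambda\in V^\vee$, the map
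$$V\to R,\qquad v\mapsto\bigl(g\mapsto\lambda(gv)\bigr)$$
is equivariant. Hence every product of $k$ matrix coefficients lies in the image of an equivariant map $V^{\otimes k}\to R$.

*Second, $M$ is a quotient of a sum of copies of $R$.* Put $P=M\otimes R^\vee$. Evaluation gives an equivariant surjection $P\otimes R\to M$, because $R$ is locally free of positive rank. View elements of $P\otimes R$ as functions $\varphi\colon G\to P$. Then $\varphi\mapsto(g\mapsto g\varphi(g))$ is an equivariant isomorphism
$$P\otimes R\simeq P_{\mathrm{triv}}\otimes R,$$
where $P_{\mathrm{triv}}$ is $P$ with the trivial action. Writing $P_{\mathrm{triv}}$ as a quotient of a free module gives the assertion.

This proves the claim and completes the proof of Theorem 1. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. The surjection need not split

In Lemma 2, "quotient" cannot be replaced by "direct summand". Take
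$$S=\operatorname{Spec}\mathbf C,\qquad \mathcal X=B(\mathbf G_a^2),\qquad U=T=\operatorname{Spec}\mathbf C[t^{\pm1}],$$
and let $H$ be the extension of $\mathcal O$ by $\mathcal O$ given by the representation
$$(x,y)\longmapsto\begin{pmatrix}1&x+ty\\0&1\end{pmatrix}.$$
Suppose that $H$ is a direct summand of $V_U$ for a finite-dimensional representation $V$. Then every specialization $H_c$, for $c\in\mathbf C^\times$, is a direct summand of $V$. The $H_c$ are indecomposable, and they are pairwise non-isomorphic because their kernels differ. This contradicts the Krull–Schmidt theorem.

In particular, the splitting asserted in [OO, Lemma 3.7] does not hold in the stated generality. As the proof above shows, their theorem is unaffected.

### 5.2. Smooth Deligne–Mumford stacks

For completeness we recover the main application in [OO]. The reduction to gerbes is that of [KV] and [OO], and is not new.

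**Corollary 3** ([OO, Theorem 1.9]). *Let $\mathcal X$ be a smooth separated Deligne–Mumford stack over a normal Noetherian scheme, and suppose that its coarse space has an ample line bundle. Then $\mathcal X$ has the resolution property, is a quotient stack, and has a faithful vector bundle.*

*Proof.* Theorem 1 applies to every gerbe banded by a constant finite abelian group over a scheme with an ample line bundle. Indeed, let $\zeta$ be a primitive $m$-th root of unity. The regular representation $\mathbf Z[\zeta][x]/(x^m-1)$ of $\mathbf Z/m$ has a complete flag, given by the ideals generated by the products $\prod_{0\le j<i}(x-\zeta^j)$. For a general finite abelian group, take a direct sum over its cyclic factors. The resulting classes in $H^2$ are killed by the order of the group.

By [Ol, Proposition 2.1], the normal stack $\mathcal X$ is a separated étale gerbe over a stack $\mathcal X'$ with the same coarse space and with generically trivial stabilizers. Being smooth with generically trivial stabilizers, $\mathcal X'$ is a quotient stack [EHKV, Theorem 2.18]. A quotient stack with finite diagonal whose coarse space has an ample line bundle has a finite flat cover by a scheme with an ample line bundle [DHM, Corollary 4.5]. Let $Y\to\mathcal X'$ be such a cover.

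After replacing $Y$ by a finite étale cover, the gerbe $\mathcal X\times_{\mathcal X'}Y$ is banded by a constant finite group $\Gamma$ over each connected component of $Y$ [EHKV, Proposition 3.5]. The band-preserving equivalences from $B\Gamma$ to this gerbe form a gerbe $\mathcal Z$ banded by the centre $Z(\Gamma)$. Evaluation at the trivial torsor gives a map $\mathcal Z\to\mathcal X\times_{\mathcal X'}Y$ that is locally $BZ(\Gamma)\to B\Gamma$. So $h\colon\mathcal Z\to\mathcal X$ is a finite locally free surjection, and $\mathcal Z$ has the resolution property by Theorem 1.

A coherent sheaf $M$ on $\mathcal X$ is a quotient of $\mathcal Hom(h_*\mathcal O_{\mathcal Z},M)$, which equals $h_*N$ for a coherent sheaf $N$ on $\mathcal Z$. Pushing forward a surjection from a vector bundle onto $N$ shows that $\mathcal X$ has the resolution property. Finally, a Noetherian stack with affine stabilizers and the resolution property is the quotient of a quasi-affine scheme by a general linear group [Gr, Theorem 1.1]. The standard representation of that group gives a faithful bundle. ∎
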